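\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{fullpage}
\usepackage[pdfencoding=auto]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\one}{\mathds{1}}
\newcommand{\Ver}{{\rm Ver}}
\newcommand{\Mix}{{\rm MixsVect}}
\newcommand{\sVect}{{\rm sVect}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\St}{{\rm St}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\m}{\mathfrak m}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
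\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}

\title{Deligne's theorem in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analog of Deligne's theorem on super fiber functors for symmetric tensor categories over a local ring $\Lambda$ of mixed characteristic, which is allowed to be artinian. We assume that the reduction $\cC$ of the category is finite or, more generally, maps to a higher Verlinde category. If the residue characteristic $p$ is odd and $p\ne0$ in $\Lambda$, we show that $\cC$ is super-Tannakian. In particular, the other finite symmetric tensor categories do not lift even modulo $p^2$. If $p=2$ and $\cC$ lifts to $W_2(k)$ or to characteristic zero, we show that $\cC$ fibers over $\Ver_4^+$. In all these cases the category over $\Lambda$ has a fiber functor, after a faithfully flat base change, to the mixed supervector spaces of Etingof and Hu.
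\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Over an algebraically closed field of characteristic zero, every symmetric tensor category of moderate growth comes from superalgebra: by Deligne's theorem \cite{De02}, it has a fiber functor to supervector spaces.

Over an algebraically closed field $k$ of characteristic $p>0$ this fails, because of the Verlinde categories $\Ver_p\subset\Ver_{p^2}\subset\dots$ and their even parts $\Ver_{p^n}^+$ (\cite{BE}, \cite{BEO}, \cite{Co}). Let us say that a symmetric tensor category over $k$ is {\it of Verlinde type} if it has a symmetric tensor functor to some $\Ver_{p^n}$. Frobenius exact categories of moderate growth are of Verlinde type (\cite{CEO}, extending \cite{Os}), and it was recently proved that so are all finite symmetric tensor categories (\cite{CF26}, \cite{OAI}). According to Conjecture 1.4 of \cite{BEO}, the same holds for all finitely generated categories of moderate growth.

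Much less is known between these two settings, i.e., over a local ring $\Lambda$ with residue field $k$ in which $p\ne0$. Tannakian duality over Dedekind rings (see \cite{DH}) starts from a given fiber functor, and the intrinsic criterion of \cite{Sch} concerns categories over $\mathbb Q$-algebras. Moreover, ordinary supervector spaces cannot be the answer. Venkatesh \cite{Ve} found that $\Ver_4^+$ is the reduction of a twisted form of $\sVect$ over $W(k)[\sqrt2]$. Etingof and Hu \cite{EH} call the objects of this form {\it mixed supervector spaces}, and base on them a theory of Lie superalgebras in mixed characteristic. This raises two questions. Which symmetric tensor categories over $k$ lift to mixed characteristic? And is every lift governed by mixed supervector spaces, or are there further kinds of mixed superalgebra, attached to the other Verlinde categories?

In this paper we show that there are no further kinds. Namely, let $\cA$ be a symmetric tensor category over a noetherian local ring $(\Lambda,\m)$ with $p\ne0$, whose reduction $\cC$ is of Verlinde type. For $p=2$ we also require that $2\notin\m^2$ or that $2$ is not nilpotent. We prove that {\it $\cC$ fibers over $\sVect_k$ for odd $p$ and over $\Ver_4^+$ for $p=2$, and $\cA$ has a fiber functor to modules over a faithfully flat commutative mixed superalgebra} (Theorem \ref{main}). Thus for odd $p$ the existence of a lift modulo $p^2$ already restores Deligne's theorem. If $\Lambda$ is a discrete valuation ring, the superalgebra can be taken to be an ordinary valuation ring (Corollary \ref{dvr}). If $p$ is odd and $\Lambda$ is complete, we obtain a classification: every finite symmetric tensor category over $\Lambda$ is the representation category of a finite flat supergroup scheme (Corollary \ref{finite}). We do not know whether the extra requirement for $p=2$ can be dropped.

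For a finite category which lifts to characteristic zero, the statement about $\cC$ can also be deduced from \cite{De02} and \cite{CF26} by comparing Frobenius--Perron dimensions. Over an artinian ring there is no generic fiber, and we use an obstruction of a different nature. Let $q=p^n$. The affine group of $\mathbb F_q$ acts on $q$-th tensor powers. Using the higher Frobenius functors of Coulembier and Flake, we find in the $q$-th power of a projective object of $\Ver_q$ a module over this group which is rigid, so that it splits off in every deformation. A relation between Gauss sums then shows that this module lifts only to rings with $p=0$. The fiber functor on $\cA$ is constructed by Deligne's method of splitting algebras. The difficulty here is that symmetric powers need not be flat over $\Lambda$. We show that they become flat once the object is multiplied by the regular mixed supervector space.

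The paper is organized as follows. Section 2 contains the definitions and the statement of the main theorem. In Section 3 we study obstructions to lifting. In Section 4 we construct fiber functors and give corollaries and examples.

\section{Symmetric tensor categories in mixed characteristic}

\subsection{Symmetric tensor categories over a local ring}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $\Lambda$ is a noetherian local ring with maximal ideal $\m$ and residue field $k$. A symmetric tensor category over $k$ is abelian and rigid, with objects of finite length and $\End(\one)=k$. Tensor functors between such categories are exact and symmetric.

An object $X$ of a $\Lambda$-linear Grothendieck category is called {\it flat} if the functor $N\mapsto N\otimes_\Lambda X$ is exact on $\Lambda$-modules. We write $\ol X:=X/\m X$.

\begin{definition}
A {\it symmetric tensor category over $\Lambda$} is a $\Lambda$-linear Grothendieck category $\cA$ with a $\Lambda$-bilinear symmetric monoidal structure commuting with colimits, such that

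(1) the unit object $\one$ is compact and flat;

(2) every object is a quotient of a direct sum of dualizable objects;

(3) the objects killed by $\m$ form the ind-completion of a symmetric tensor category $\cC$ over $k$, with unit $\ol\one$.

We call $\cC$ the {\it reduction} of $\cA$, and $\cA$ a {\it lift} of $\cC$. We say that $\cA$ is {\it finite} if it is equivalent, as a $\Lambda$-linear category, to the category of modules over an algebra which is free of finite rank over $\Lambda$.
\end{definition}

Examples are modules over a triangular quasi-Hopf algebra which is free of finite rank over $\Lambda$, and representations of a flat affine group scheme over a discrete valuation ring.

Dualizable objects of $\cA$ are flat, and every object of $\cC$ is a quotient of the reduction of one of them. If $\Lambda\to\Lambda'$ is a local homomorphism inducing the identity on $k$, then $\Lambda'$-modules in $\cA$ form a lift of $\cC$ over $\Lambda'$. We will use this base change freely.

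\subsection{Flat objects}

\begin{lemma}\label{flat}
Let $\Lambda$ be artinian and $\cA$ be a lift of $\cC$ over $\Lambda$.

(i) If $K_2\to K_1\to K_0$ is a complex of flat objects whose reduction is exact in the middle, then the cokernel of $K_1\to K_0$ is flat.

(ii) If $X$ is flat then the functor $X\otimes-$ is exact. In particular, tensor products of flat objects are flat.

(iii) If $K$ is flat and $\ol K$ is injective in $\Ind\cC$, then $\Hom(\one,K)$ is a free $\Lambda$-module with reduction $\Hom(\ol\one,\ol K)$.

(iv) If $\Lambda$ is self-injective, then every injective object of $\Ind\cC$ is the reduction of a flat object.
\end{lemma}

\begin{proof}
Below $N$ is a $\Lambda$-module of finite length.

(i) By induction on the length, $H_1(N\otimes K_\bullet)=0$. Hence $H_0(N\otimes K_\bullet)=N\otimes H_0(K_\bullet)$ is exact in $N$.

(ii) Let $F_\bullet$ be a resolution of $X$ by direct sums of dualizable objects. Since $X$ is flat, $\ol F_\bullet$ is a resolution of $\ol X$. So $F_\bullet\otimes Z$ has no higher homology if $\m Z=0$, and then, using the filtration $\m^iZ$, for all $Z$. Thus $X\otimes Z=H_0(F_\bullet\otimes Z)$ is exact in $Z$.

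(iii) An extension $0\to\ol K\to Z\to\one\to0$ remains exact modulo $\m$, and a retraction $\ol Z\to\ol K$ splits it. So $\Ext^1(\one,N\otimes K)=0$ for all $N$. Therefore the functor $N\mapsto\Hom(\one,N\otimes K)$ is exact, and so it is isomorphic to $N\mapsto N\otimes\Hom(\one,K)$.

(iv) Let $J\in\Ind\cC$ be injective and $\wt J$ be its injective hull in $\cA$. Then $\Hom_\Lambda(k,\wt J)=J$. The object $\Hom_\Lambda(N,\wt J)$ is exact in $N$, because $\Hom(N\otimes X,\wt J)$ is exact in $N$ for every dualizable $X$. Since $N^\vee:=\Hom_\Lambda(N,\Lambda)$ is also exact in $N$, we get $N\otimes\wt J\cong\Hom_\Lambda(N^\vee,\wt J)$. So $\wt J$ is flat with reduction $J$.
\end{proof}

\subsection{Mixed superalgebras and fiber functors}
We recall the construction of \cite{Ve} and \cite{EH}, Subsection 2.5. Let $R$ be a commutative ring with an element $t$ such that $t^2=2$. Then $S:=R[d]/(d^2-td)$ is a triangular Hopf algebra, with
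$$
\Delta(d)=d\otimes1+1\otimes d-t\,d\otimes d,\qquad \mathcal R=1\otimes1-d\otimes d.
$$
We denote the category of all $S$-modules by $\Mix_R$. If $2$ is invertible in $R$ then this is $\sVect_R$, with $d/t$ the projection to the odd part. If $R=\Lambda$, it is a lift of the category
$$
\cV:=\sVect_k\ \text{ for }p>2,\qquad \cV:=\Ver_4^+\ \text{ for }p=2.
$$
The indecomposable projective object of $\Ver_4^+$ is $P:=\ol S$, with basis $x$, $y=dx$.

A {\it commutative mixed superalgebra} over $\Lambda$ is a commutative algebra $B$ in $\Mix_R$, where $R=\Lambda[t]/(t^2-2)$. Concretely, it is an $R$-algebra with an $R$-linear operator $d$ such that $d(1)=0$ and
$$
d^2=td,\qquad d(ab)=da\cdot b+a\cdot db-t\,da\cdot db,\qquad ab=ba-db\cdot da.
$$
By a $B$-module we mean a module in $\Mix_R$.

\begin{definition}
Let $B$ be a commutative mixed superalgebra which is faithfully flat over $\Lambda$. A {\it fiber functor} on $\cA$ over $B$ is a $\Lambda$-linear symmetric monoidal functor from $\cA$ to $B$-modules which commutes with colimits.
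\end{definition}

By duality, such a functor is exact on short exact sequences of dualizable objects, and it restricts to an exact faithful functor on $\cC$ (cf.\ \cite{De90}, 2.10).

\subsection{The main theorem}

\begin{theorem}\label{main}
Suppose that $p\ne0$ in $\Lambda$. If $p=2$, suppose also that $2\notin\m^2$ or that $2$ is not nilpotent. Let $\cA$ be a symmetric tensor category over $\Lambda$ whose reduction $\cC$ is of Verlinde type; for instance, $\cC$ may be any finite category, or any Frobenius exact category of moderate growth. Then

(i) $\cC$ has a tensor functor to $\cV$;

(ii) $\cA$ has a fiber functor over a faithfully flat commutative mixed superalgebra.
\end{theorem}

Part (i) is proved in Section 3. In Section 4 we show that (i) implies (ii), with no assumptions on $\Lambda$.

\section{Obstructions to lifting}

\subsection{Higher Verlinde categories}\label{ver}
Let $q=p^n\ge4$. Let $T(i)$ be the indecomposable tilting module of $SL_2$ with highest weight $i$, and put $V:=T(1)$, $\St:=T(q/p-1)$. We call a tilting module even or odd if all its weights are even or odd. Recall that $T(i)$ lies in the thick tensor ideal generated by $T(p^r-1)$ if and only if $i\ge p^r-1$. We will use the following facts from \cite{BEO}, Section 4.

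1) There is a full symmetric monoidal functor from tilting modules to $\Ver_q$, which we write as $T\mapsto\bT$. Its kernel consists of the maps which factor through sums of $T(i)$ with $i\ge q-1$. The object $\bV$ is simple, and $\Ver_q^+$ is generated by the images of even modules.

2) The indecomposable projective objects are $\bT(i)$, $q/p-1\le i\le q-2$, and those with even $i$ are the indecomposable projectives of $\Ver_q^+$. We write $P_L$ for the projective cover of a simple object $L$. The only invertible objects are $\one$ and the odd line $\Pi$, where we put $\Pi:=\one$ for $p=2$. One has $P_\Pi=\bT(q-2)$.

3) Every tensor subcategory of $\Ver_q$ is ${\rm Vect}_k$, $\sVect_k$, $\Ver_{p^r}$ or $\Ver_{p^r}^+$ with $r\le n$.

4) For $p=2$, $\FPdim$ identifies the Grothendieck ring of $\Ver_q$ with $\mathbb Z[2\cos(\pi/q)]$, and $\FPdim(\bV)=2\cos(\pi/q)$.

A tensor functor $\omega:\cC\to\cD$ is called surjective if every object of $\cD$ is a subquotient of some $\omega X$.

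\begin{lemma}\label{inj}
Let $\cD$ be $\Ver_q$ or $\Ver_q^+$, and let $\omega:\cC\to\cD$ be surjective. If $I\in\Ind\cC$ is injective, then $\omega I$ is a direct sum of projective objects of $\cD$.
\end{lemma}

\begin{proof}
Projective objects of $\cD$ are injective, so there is $X\in\cC$ with $\omega X=Q\oplus Z$, where $Q\ne0$ is projective. As in \cite{CEO}, let $A^jX$ be the image of the antisymmetrizer on $X^{\otimes j}$. It vanishes for large $j$, since $\omega X$ is a quotient of some $\bT$. Let $Y:=A^mX$ be the last nonzero one. We have $A^j(Q\oplus Z)=\bigoplus_iA^iQ\otimes A^{j-i}Z$, and taking $j=m+1$ gives $A^mZ=0$. So the inclusion $\omega Y\to\omega X^{\otimes m}$ factors through a projective object.

The object $I\otimes Y$ is injective, so the inclusion $I\otimes Y\to I\otimes X^{\otimes m}$ splits. Hence $\omega(I\otimes Y)$ is injective. As $I$ is a direct summand of $I\otimes Y\otimes Y^*$, the object $\omega I$ is injective too.
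\end{proof}

\subsection{Modules over the affine group}
Let ${\bf Aff}\subset GL_2$ be the algebraic group of transformations $x\mapsto ax+b$. It maps isomorphically to a Borel subgroup of $PGL_2$. Let $\chi$ be its character $a$; from now on ``weight $j$'' refers to $\chi^j$. Put
$$
\Aff:={\bf Aff}(\mathbb F_q)=E\rtimes\mathbb F_q^\times,\qquad E=\{\tau_b,\ b\in\mathbb F_q\}.
$$
For $\Aff$-modules the weights are defined modulo $q-1$.

Let $\nabla_j$ be the module of polynomials in $x$ of degree $\le j$, with weights $0,-1,\dots,-j$. We regard $V$ and $\St$ as the ${\bf Aff}$-modules $\nabla_1$ and $\nabla_{q/p-1}$. An even tilting module $T$ is regarded as an ${\bf Aff}$-module through $PGL_2$, so that the weights of $T(i)$ lie in $[-i/2,i/2]$. (Thus for odd $p$ the modules $\St$ and $T(q/p-1)$ differ by a power of $\chi$.)

The module $\nabla_{q-1}$ is the space of functions on $\mathbb F_q$, so it is free over $E$. Hence $T(i)$ is free over $E$ for $i\ge q-1$. Similarly, $\St$ is free over every proper subgroup $E'\subset E$, being a direct sum of the spaces $f^j\nabla_{|E'|-1}$, where $f=\prod_{b\in E'}(x-b)$.

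On a rational module, $\tau_b$ acts as $\sum_jb^je^{(j)}$, where $e^{(j)}$ has weight $j$. We say that the module is {\it small} if $e^{(j)}=0$ for $j\ge q$. An $E$-map between small modules commutes with all $e^{(j)}$, because a polynomial of degree $<q$ is determined by its values on $\mathbb F_q$.

\begin{lemma}\label{rigid}
(i) If $i,j\le q-2$, then $T(i)$ is indecomposable over $E$, and the map $\Hom_{SL_2}(T(i),T(j))\to\Hom(\bT(i),\bT(j))$ is bijective.

(ii) $H^1(\Aff,T)=0$ for every even tilting module $T$.
\end{lemma}

\begin{proof}
Recall that a nonzero weight vector of an $SL_2$-module killed by all $e^{(j)}$, $j>0$, has nonnegative $SL_2$-weight, and is invariant if this weight is zero.

(i) It follows that $\End_E(T(i))$ is nonnegatively graded, with local degree zero part $\End_{SL_2}(T(i))$. So it is local. A map $T(i)\to T(j)$ which vanishes in $\Ver_q$ factors through a free $E$-module, so it lies in the image of $\sum_b\tau_b=-\sum_{r\ge1}e^{(r(q-1))}$ on $T(i)^*\otimes T(j)$. This image has $SL_2$-weights $\ge2(q-1)-i-j>0$, so the map is zero.

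(ii) We may assume that $T=T(i)$ with $i\le q-2$. The $\Aff$-module $\nabla_{q-1}$ is projective and $\nabla_{q-1}/\nabla_{q-2}$ is trivial. So we must extend any $\Aff$-map $f:\nabla_{q-2}\to T$ to $\nabla_{q-1}$. The homogeneous components of $f\in\nabla_{q-2}^*\otimes T$ are killed by all $e^{(j)}$, $j>0$, so their weights $s$ satisfy
$$
(q-2)/2\le s\le q-2+i/2.
$$
As $s$ is divisible by $q-1$, we get $s=q-1$. Thus $f$ is an ${\bf Aff}$-map $\nabla_{q-2}\otimes\chi^{q-1}\to T$. The obstruction to extending it to $\nabla_{q-1}\otimes\chi^{q-1}$ lies in $H^1({\bf Aff},T)=H^1(PGL_2,T)=0$.
\end{proof}

\subsection{Gauss sums}
We will use the generators of the group ring $W(k)[E]$ familiar from Raynaud's work \cite{Ra}. With $[b]$ denoting the Teichm\"uller lift, put
$$
u_i:=-\sum_{b\in\mathbb F_q^\times}[b]^{-p^i}\tau_b\quad(0\le i<n),\qquad u:=u_{n-1}.
$$
The element $u_i$ has weight $p^i$, and acts on small modules as $e^{(p^i)}$. We have
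\begin{equation}\label{gauss}
u^p=pc\,u_0,\qquad c\in W(k)^\times.
\end{equation}
Indeed, $u^p$ has weight $1$, so $u^p=\gamma u_0$ with $\gamma\in W(k)$. The character $\tau_b\mapsto\zeta_p^{{\rm Tr}(b)}$ takes all $u_i$ to the same Gauss sum $g$, and $g\equiv\zeta_p-1$ modulo $(\zeta_p-1)^2$. So $\gamma=g^{p-1}$ has the same valuation as $p$.

For $q\ge5$ define an even tilting module $T_0$ by
$$
T_0:=T(2)\ \text{ if }n=1,\qquad T_0:=T(q/p-1)\ \text{ if }n\ge2,\ p>2,\qquad T_0:=T(q/2)\ \text{ if }p=2.
$$
In each case $\bT_0$ is an indecomposable projective object of $\Ver_q^+$.

\begin{lemma}\label{nolift}
Let $q\ge5$ and let $\Lambda$ be artinian. If $T_0$ is the reduction of a $\Lambda$-free $\Lambda[\Aff]$-module, then $p=0$ in $\Lambda$.
\end{lemma}

\begin{proof}
The ring $\Lambda$ is a $W(k)$-algebra, and the lift is the direct sum of its weight spaces. Write $T_0=T(2m)$. Then $2m+1<q-1$, so the weight $m+1$ does not occur modulo $q-1$.

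We choose a weight vector $\ol w\in T_0$ with $u_0\ol w\ne0$. For $n=1$ we take a vector of weight $0$. For $n\ge2$, $p>2$ the module $T_0$ is a twist of $\St$, and we take $x^{q/p-1}$. For $p=2$ it is a twist of $\St\otimes V$, and we take $x^{q/2-1}\otimes1$. Lift $\ol w$ to a weight vector $w$. Then $u^2w$ in the first case, and $uw$ in the other two, has weight $m+1$. So $u^pw=0$, and \eqref{gauss} gives $p\,u_0w=0$. Since $u_0w$ is nonzero modulo $\m$, we get $p=0$.
\end{proof}

We also need two properties of $\St$. Let $\Omega$ be the syzygy functor for $\Aff$-modules. The action on $\nabla_{q-1}$ shows that $kE=k[u_0,\dots,u_{n-1}]/(u_i^p)$. Moreover, $\St=kE/(u)$, with generator of weight $1-q/p$. The periodic resolution with differentials $u,u^{p-1}$ then gives
\begin{equation}\label{period}
\Omega^2\St\cong\St\otimes\chi,\qquad \dim\Ext^1_{\Aff}(\St\otimes\chi^{-1},\St)=1.
\end{equation}
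The nonsplit extension is $\St\otimes V$, since $u=e^{(q/p)}$ is nonzero on this module.

\subsection{Tensor powers in $\Ver_q$}
For finite dimensional $\Aff$-modules, write $M\sim M'$ if $\St\otimes M$ and $\St\otimes M'$ are isomorphic up to projective summands. This relation respects direct sums and tensor products, and direct summands can be cancelled in it. If $M$ is induced from a subgroup not containing $E$, then $M\sim0$.

For $X\in\Ver_q$ let $\Aff$ permute the factors of $X^{\otimes q}$, which we label by $\mathbb F_q$. For a simple object $L$ we obtain an $\Aff$-module
$$
h_L(X):=\Hom(P_L,X^{\otimes q}).
$$
The mixed terms in the $q$-th power of a direct sum are induced from subgroups not containing $E$, so
\begin{equation}\label{add}
h_L(X\oplus X')\sim h_L(X)\oplus h_L(X').
\end{equation}
Also, as observed in \cite{CFNO}, Subsection 3.1, the biexact functor $\Hom(P_L,-\otimes-)$ is represented by a projective object of $\Ver_q\boxtimes\Ver_q$. By naturality, this gives an isomorphism of $\Aff$-modules
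\begin{equation}\label{mult}
h_L(X\otimes X')\cong\bigoplus_{L',L''}\big(h_{L'}(X)\otimes h_{L''}(X')\big)^{\oplus[L'\otimes L'':L]}.
\end{equation}

\begin{lemma}\label{hV}
We have $h_L(\bV)\sim0$ for $L\ne\Pi$, and $h_\Pi(\bV)\sim\Omega V$.
\end{lemma}

\begin{proof}
Let $q/p-1\le i\le q-2$ with $i\equiv q$ modulo $2$, and put $Y_i:=\Hom_{SL_2}(T(i),V^{\otimes q})$. (For the other parity this space is zero.) We use standard facts on Schur algebras and tilting modules, see \cite{Ja}, Part II, Chapters A and E.

Regard $T(i)$ as a polynomial $GL_2$-module of degree $q$, and take its minimal projective resolution, which is finite. Applying $\Hom(-,V^{\otimes q})$, we get a coresolution of $Y_i$, as there are no higher extensions between tilting modules. The projective cover of the simple module $L(q)$ is the divided power $\Gamma^qV$, and it contributes the trivial module $k$. Every other indecomposable projective is a summand of $\Gamma^aV\otimes\Gamma^{q-a}V$ with $0<a<q$. It contributes a summand of the permutation module on $a$-element subsets of $\mathbb F_q$, which is $\sim0$. So the $j$-th term of the coresolution is $\sim k^{r_j}$, where $r_j=\dim\Ext^j_{SL_2}(T(i),L(q))$.

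By Donkin's formula, $T(i)=T(a)\otimes T(b)^{(n-1)}$ with $q/p-1\le a\le2q/p-2$ and $0\le b\le p-2$. Over the $(n-1)$-st Frobenius kernel, $L(q)=L(p)^{(n-1)}$ is trivial, while $T(a)$ is the projective cover of $L(2q/p-2-a)$. Hence all $r_j$ vanish unless $a=2q/p-2$, in which case $r_j=\dim\Ext^j_{SL_2}(T(b),L(p))$. The exact sequence $0\to L(p)\to S^pV\to S^{p-2}V\to0$ shows that this number is $1$ for $b=p-2$, $j=1$, and $0$ otherwise. Therefore
$$
Y_i\sim0\ \text{ for }i<q-2,\qquad Y_{q-2}\sim\Omega k.
$$

Now $V^{\otimes q}$ is the sum of $T(q)$ and of modules $T(j)$ with $j\le q-2$, and the Weyl factors of $T(q)$ have highest weights $q$ and $q-2$. By Lemma \ref{rigid}(i), the kernel of $Y_i\to\Hom(\bT(i),\bV^{\otimes q})$ is $\Hom(T(i),T(q))$. It is zero for $i<q-2$, which proves the first claim. For $i=q-2$ it is a line. This line is the simple $\End(V^{\otimes q})$-module attached to the summand $T(q)$, as is the highest weight line of $V^{\otimes q}$, so permutations act on it trivially. Thus $h_\Pi(\bV)=Y_{q-2}/k$, and in the stable category of $\Aff$ we have a triangle
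$$
\St\to\Omega^{-1}(\St\otimes h_\Pi(\bV))\to\Omega^{-2}\St.
$$
By \eqref{period}, either $h_\Pi(\bV)\sim\Omega V$ or $h_\Pi(\bV)\sim\Omega(k\oplus\chi^{-1})$.

Suppose the latter holds. For a tilting module $T$, let $r(T)$ be the number of nonprojective indecomposable summands of $\St\otimes\bigoplus_Lh_L(\bT)$. By \eqref{add} the function $r$ is additive, and by \eqref{mult} we have $r(V^{\otimes a})=2^a$. Hence $r(T)=\dim T$ for all $T$. This is impossible, since $\bT(q-1)=0$.
\end{proof}

The relation $\sim$ does not detect direct summands. To find them, we use the following result of Coulembier and Flake. The functors in it were constructed in \cite{CF24} assuming (a), and (a) is proved in \cite{CF26}, Theorem A.

\begin{theorem}\label{CF} (\cite{CF24}, \cite{CF26})
(a) For every $M\in\Rep E$, the $E$-module $\St\otimes M$ is the restriction of a tilting module.

(b) There is a linear symmetric monoidal functor $\Theta:\Rep E\to\Ver_q$ whose composition with restriction of tilting modules is $T\mapsto\bT$.

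(c) Identify $\Ver_q\boxtimes\Ver_q$ with the category of contravariant linear functors from projective objects of $\Ver_q$ to $\Ver_q$. Then $\Phi(X):=\Theta(\Hom(-,X^{\otimes q}))$ is an additive symmetric monoidal functor $\Ver_q\to\Ver_q\boxtimes\Ver_q$, which raises scalars to the $q$-th power.
\end{theorem}

For $n=1$ the functor $\Phi$ is Ostrik's Frobenius functor, and the next proposition is a version of the computation of this functor on $\Ver_p$ in \cite{Os}.

\begin{proposition}\label{power}
(i) If $T$ is even then $h_\one(\bT)\sim T$. If $T$ and $p$ are odd then $h_\one(\bT)\sim0$.

(ii) Let $q/p-1\le i\le q-2$, where $i$ is even or $p=2$. Then $T(i)$ is a direct summand of $h_\one(\bT(i))$ as an $E$-module.
\end{proposition}

\begin{proof}
(i) By \eqref{mult} and Lemma \ref{hV}, $h_\one(\bV^{\otimes a})\sim0$ if $\Pi^{\otimes a}\ne\one$. For even $a$, \eqref{period} gives
$$
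h_\one(\bV^{\otimes a})\sim\Omega^a(V^{\otimes a})\sim V^{\otimes a}\otimes\chi^{a/2},
$$
which is $V^{\otimes a}$ with its action of $PGL_2$. The claim now follows from \eqref{add} by induction on the highest weight.

(ii) The functor $\Theta$ kills the regular module $T(q-1)$. So it kills every $M\sim0$, and $\Theta(\Omega k)$ is invertible of dimension $-1$, i.e., equals $\Pi$. Put $V':=\Pi\otimes\Theta(h_\Pi(\bV))$. By Lemma \ref{hV}, $\Theta(\St)\otimes V'\cong\Theta(\St)\otimes\bV$. So $\Hom(Q,V')$ and $\Hom(Q,\bV)$ have the same dimension whenever $Q=\Theta(\St)\otimes\bT$. Such $Q$ span the Grothendieck group of projective objects, by triangularity. Since $\bV$ is simple, we get $V'\cong\bV$, and therefore
$$
\Phi(\bV)\cong(\Pi\boxtimes\Pi)\otimes(\one\boxtimes\bV).
$$
The category of tilting modules is the Karoubian envelope of the Temperley--Lieb category, which is defined over $\mathbb F_p$. A monoidal functor from it is determined by the image of $V$ with its self-duality, and the self-duality of a simple object is unique up to isomorphism. Hence $\Phi(\bT(i))\cong(\Pi\boxtimes\Pi)^{\otimes i}\otimes(\one\boxtimes\bT(i))$. So for $M:=h_\one(\bT(i))$ we have $\Theta(M)\cong\bT(i)$.

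By Theorem \ref{CF}(a), the modules $T(i)^*\otimes M$ and $M^*\otimes T(i)$ are summands of restrictions of tilting modules. Since $T\mapsto\bT$ is full, $\Theta$ is surjective on morphisms between $T(i)$ and $M$ in both directions. So there are $E$-maps $T(i)\to M\to T(i)$ whose composition is not nilpotent. It is invertible by Lemma \ref{rigid}(i).
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Suppose that $\cC$ has no tensor functor to $\cV$. Since $\Ver_2={\rm Vect}_k$ and $\Ver_3=\sVect_k$, fact 3) of Subsection \ref{ver} gives a surjective tensor functor $\omega:\cC\to\cD$, where one of the following holds:

(A) $q\ge5$, and either $\cD=\Ver_q^+$, or $p$ is odd and $\cD=\Ver_q$;

(B) $p=2$, $q\ge4$ and $\cD=\Ver_q$.

\noindent Let $\omega_*:\Ind\cD\to\Ind\cC$ be the right adjoint of $\omega$. For a simple $L\in\cD$ the object $J_L:=\omega_*(P_L^*)$ is injective, and naturally in $Z\in\Ind\cC$ we have
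\begin{equation}\label{adj}
\Hom(\ol\one,J_L\otimes Z)=\Hom(P_L,\omega Z).
\end{equation}

Assume for the moment that $\Lambda$ is artinian and self-injective. Choose an injective $I\in\Ind\cC$ such that $\omega I$ has every indecomposable projective of $\cD$ as a subquotient, hence as a summand. Lift $I$ and $J_\one$ to flat objects $\wt I$ and $\wt J$. By Lemma \ref{flat} and \eqref{adj}, the $\Lambda[\Aff]$-module
$$
\wt M:=\Hom(\one,\wt J\otimes\wt I^{\otimes q})
$$
is free over $\Lambda$, with reduction $M=\Hom(P_\one,(\omega I)^{\otimes q})$. By Lemma \ref{inj}, $\omega I$ is a direct sum of indecomposable projectives $\bT_\alpha\in\cD$. So $M$ is the direct sum of the modules $h_\one(\bT_\alpha)$ and of finite dimensional modules $\sim0$.

\medskip
{\bf Case (A).} We show that $p=0$ in $\Lambda$. If not, then $p\notin\m^r$ for some $r$. Divide $\Lambda$ by an ideal which is maximal among those containing $\m^r$ but not $p$. The quotient has simple socle $(p)$, so it is self-injective, and we obtain $\wt M$ as above.

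By Proposition \ref{power}(ii), $T_0$ is an $E$-summand of $h_\one(\bT_0)$. The module induced from $T_0|_E$ is $\bigoplus_aT_0\otimes\chi^a$, and $E$ is normal of index prime to $p$. Hence $h_\one(\bT_0)$, and with it $M$, has an $\Aff$-summand $M_0\cong T_0\otimes\chi^a$. We claim that
\begin{equation}\label{ext}
\Ext^1_\Aff(M_0,M)=\Ext^1_\Aff(M,M_0)=0.
\end{equation}
By Proposition \ref{power}(i), $M$ is a direct sum of finite dimensional modules $N$, each satisfying $N\sim T$ for some even tilting module $T$, possibly zero. Since $T_0$ lies in the ideal generated by $\St$, the module $M_0$ is a summand of $\St^*\otimes\St\otimes M_0$. So $\Ext^1_\Aff(M_0,N)$ is a summand of
$$
\Ext^1_\Aff(\St\otimes h_\one(\bT_0),\St\otimes N)=H^1(\Aff,\St^*\otimes\St\otimes T_0^*\otimes T).
$$
This vanishes by Lemma \ref{rigid}(ii). The same argument applies to $\Ext^1_\Aff(N,M_0)$, which proves \eqref{ext}.

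Next we lift the projection $\pi$ of $M$ onto $M_0$ to an $\Aff$-invariant idempotent on $\wt M$. Let $\mathfrak a\subset\Lambda$ be an ideal of length one. By induction on the length of $\Lambda$, we may assume that there is such a lift $\pi'$ on $\wt M/\mathfrak a\wt M$. The obstruction to lifting invariant endomorphisms from $\wt M/\mathfrak a\wt M$ to $\wt M$ is a derivation $\partial$ with values in $\Ext^1_\Aff(M,M)$. So $\partial\pi'=\pi\cdot\partial\pi'+\partial\pi'\cdot\pi$, which is zero by \eqref{ext}. Thus $\pi'$ lifts to an invariant endomorphism, and then to an invariant idempotent, as $\mathfrak a^2=0$.

The image of this idempotent is a $\Lambda$-free lift of $M_0$. After twisting by the Teichm\"uller lift of $\chi^{-a}$, Lemma \ref{nolift} gives $p=0$, a contradiction.

\medskip
{\bf Case (B) with $2\notin\m^2$.} Here $\Lambda$ has the quotient $W_2(k)$, so we may assume that $\Lambda=W_2(k)$. By Proposition \ref{power}(ii), $\St$ is an $E$-summand of $M$. Take $w\in\wt M$ with $\ol w\in\St$ and $u_0\ol w\ne0$, which is possible as $n\ge2$. Since $u$ kills $\St$, we have $uw=2w'$ for some $w'$. Then \eqref{gauss} gives $2uw'=2c\,u_0w$, i.e., $u\ol{w'}=c\,u_0\ol w$. Projecting to $\St$, we get $u_0\ol w=0$, a contradiction.

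\medskip
{\bf Case (B) with $2$ not nilpotent.} Complete $\Lambda$, divide it by a prime ideal maximal among those not containing $2$, and normalize. So we may assume that $\Lambda$ is a complete discrete valuation ring of characteristic zero.

Let $X\in\cA$ be a dualizable object such that $Z:=\omega\ol X$ has $\bV$ as a composition factor. Let $\wt J_L$ be the injective hull of $J_L$ in $\cA$. The $\Lambda$-module $\Hom((X^*)^{\otimes m},\wt J_L)$ is divisible, and by \eqref{adj} its socle is $\Hom(P_L,Z^{\otimes m})$. Its Tate module is therefore a lift of this $S_m$-module to characteristic zero. Let $\theta_{L,m}$ be the character of this lift, and put
$$
\varphi_m:=\FPdim(Z)^{-m}\sum_L\FPdim(L)\,\theta_{L,m}.
$$
This is a positive definite function on $S_m$ with $\varphi_m(1)=1$.

For odd $j$, decompose $Z^{\otimes j}$ into the eigenobjects $(Z^{\otimes j})_\zeta$ of the $j$-cycle, lift the eigenvalues $\zeta$ to $\mathbb C$, and put $\lambda_j:=\sum_\zeta\zeta\FPdim((Z^{\otimes j})_\zeta)$. Computing with Brauer characters, we see that $\varphi_m$ takes the value $\lambda_j/\lambda_1^j$ on $j$-cycles. As a function of $Z$, the number $\lambda_j$ is a homomorphism of the Grothendieck ring which takes $\bV$ to $2\cos(j\pi/q)$. So by fact 4) the sequence $\lambda_1,\lambda_3,\dots$ is periodic, and runs through the Galois conjugates of $\lambda_1=\FPdim(Z)$.

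Consider the self-adjoint element $a_m:=\frac1{m-1}\sum_{i<m}(i\ m)$. A product of $2r$ distinct transpositions $(i\ m)$ is a $(2r+1)$-cycle, and $|\varphi_m|\le1$. Hence $\varphi_m(a_m^{2r})\to\lambda_{2r+1}/\lambda_1^{2r+1}$ as $m\to\infty$. It follows that $\lambda_j>0$, and the Cauchy--Schwarz inequality gives $\lambda_j^2\le\lambda_{j-2}\lambda_{j+2}$. A positive, log-convex, periodic sequence is constant. So $\FPdim(Z)$ is rational, and by fact 4) all composition factors of $Z$ are $\one$. This contradicts the choice of $X$. \qed

\section{Fiber functors}

In Subsections \ref{sym}--\ref{exist}, $\Lambda$ is arbitrary and $\cA$ is a lift of a category $\cC$ with a tensor functor $\omega:\cC\to\cV$. Replacing $\Lambda$ by a localization of $\Lambda[t]/(t^2-2)$, which is faithfully flat over it, we assume that $t\in\Lambda$.

\subsection{Flatness of symmetric algebras}\label{sym}
Let $\cA'$ be the category of $S$-modules in $\cA$, with tensor product defined by $\Delta$ and with the braiding of $\cA$ multiplied by $\mathcal R$. It is a symmetric tensor category over $\Lambda$ with reduction $\cC\boxtimes\cV$. It receives symmetric monoidal functors from $\cA$ and $\Mix_\Lambda$, and is generated by the objects $X\otimes S$ with $X\in\cA$ dualizable. Let $\nu:\cC\boxtimes\cV\to\cV$ be the tensor functor $X\boxtimes Y\mapsto\omega X\otimes Y$.

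\begin{definition}
A dualizable object $W\in\cA'$ is {\it good} if $\nu\ol W$ is projective in $\cV$.
\end{definition}

For odd $p$ this condition is vacuous. For any $p$ the object $S$ is good, and so is the product of a good object with a dualizable one.

\begin{proposition}\label{symflat}
If $\Lambda$ is artinian and $W$ is good, then $\Sym^mW$ is flat for all $m$.
\end{proposition}

\begin{proof}
Put $U:=\nu\ol W$. We begin with $m\le3$. If $H_1(S_m,U^{\otimes m})=0$, then $\Sym^mW$ is flat by Lemma \ref{flat}(i), applied to the bar complex of $S_m$. This covers the case $m<p$. It also covers $p=2$. Indeed, if $\sigma$ is the braiding on $P\otimes P$, then $1-\sigma$ takes $x\otimes x$ to $y\otimes y$ and $x\otimes y$ to $x\otimes y+y\otimes x$. So $U^{\otimes2}$ and $U^{\otimes3}$ are free over the Sylow subgroup $S_2$.

Let $m=p=3$. Given an inclusion $k\subset N$ of $\Lambda$-modules of finite length, let $K$ be the kernel of $\Sym^3\ol W\to N\otimes\Sym^3W$. On the one hand, $K$ is a quotient of $H_1(S_3,(N/k)\otimes W^{\otimes3})$, so its composition factors occur in $H_1(S_3,\ol W^{\otimes3})$. Only cubes of odd basis vectors contribute to $H_1(S_3,U^{\otimes3})$, so $\nu K$ is purely odd. On the other hand, $W\otimes\Sym^2W$ is flat, so $K$ is killed by the polarization map $\Sym^3\ol W\to\ol W\otimes\Sym^2\ol W$. For $U$ the kernel of this map is spanned by cubes of even vectors, so $\nu K$ is purely even. Thus $K=0$. It follows that the length of $N\otimes\Sym^3W$ is additive in $N$, so $\Sym^3W$ is flat.

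For $m\ge4$ we use the argument of Drinfeld's Koszul deformation principle (cf.\ \cite{Et}, Section 3). The quadratic algebra $\Sym U$ is Koszul. For $p=2$ it has generators $x_i,y_i$, where the $y_i$ are central, $y_i^2=0$ and $[x_i,x_j]=y_iy_j$, and it is Koszul because the ordered monomials form a PBW basis. Put
$$
R_2:={\rm Ker}(W\otimes W\to\Sym^2W),\qquad R_3:={\rm Ker}(R_2\otimes W\to W\otimes\Sym^2W).
$$
Since $\Sym^2W$ and $\Sym^3W$ are flat, these kernels are flat and commute with reduction. By induction on $m$, the complex
$$
R_3\otimes\Sym^{m-3}W\to R_2\otimes\Sym^{m-2}W\to W\otimes\Sym^{m-1}W
$$
consists of flat objects. The functor $\nu$ takes its reduction to a piece of the Koszul complex of $\Sym U$, which is exact in the middle. So the cokernel $\Sym^mW$ is flat by Lemma \ref{flat}(i).
\end{proof}

\subsection{Splitting algebras}
We now define two kinds of commutative algebras in $\cA'$. They are modifications of the algebras used in \cite{De90}, \cite{De02} and \cite{Sch}.

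Let $\rho:X\to\one$ be an epimorphism in $\cA$ with $X$ dualizable. Put
$$
A(\rho):=\Sym(X^*\otimes S)\otimes_{\Sym S}\one,
$$
where $S$ maps to $X^*\otimes S$ by $\rho^*\otimes1$ and to $\one$ by the counit.

Let $Z\in\cA'$ be good, and let $Y\in\Mix_\Lambda$ be free of finite rank over $\Lambda$ with $\ol Y\cong\nu\ol Z$. Let $A(Z,Y)$ be the universal commutative algebra $A$ equipped with mutually inverse $A$-linear maps $f:A\otimes Z\to A\otimes Y$ and $g:A\otimes Y\to A\otimes Z$.

\begin{lemma}\label{split}
If $\Lambda$ is artinian, then $A(\rho)$ and $A(Z,Y)$ are flat and nonzero.
\end{lemma}

\begin{proof}
Let $W_1,W_2$ be good, and suppose we are given algebra maps from $\Sym W_1$ to $\Sym W_2$ and to $\one$. Put $U_i:=\nu\ol W_i$. By Proposition \ref{symflat} and Lemma \ref{flat}(i),(ii), applied to the bar complex, the algebra $\Sym W_2\otimes_{\Sym W_1}\one$ is flat provided that
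\begin{equation}\label{tor}
\Tor_1^{\Sym U_1}(\Sym U_2,k)=0.
\end{equation}

For $A(\rho)$ the map $U_1\to U_2$ is injective, and it splits because $U_1$ is an injective object. So $\Sym U_2$ is a nonzero free module over $\Sym U_1$, and the claim follows.

For $A(Z,Y)$, first impose only the relation $gf=1$. The resulting algebra has the above form, with $W_1=Z\otimes Z^*$ and $W_2=Z\otimes Y^*\oplus Y\otimes Z^*$. Here $\mathcal O:=\Sym U_1$ is the algebra of functions on the monoid of endomorphisms of $\ol Y$ in $\cV$, and $\mathcal O\to\Sym U_2=\mathcal O\otimes\mathcal O$ is its coproduct.

In any commutative algebra in $\cV$ the image of $d$ generates a nil ideal, and the quotient is an ordinary commutative ring. So the invertibility of a matrix is tested by its determinant in this quotient. The square of the universal determinant lifts to an element $\delta\in\mathcal O$ with $d\delta=0$: take an even lift if $p>2$, and the square of any lift of the determinant if $p=2$. Such an element is central. Inverting $\delta$ does not affect \eqref{tor}, and it turns the coproduct into the pullback under the multiplication $GL(\ol Y)\times GL(\ol Y)\to GL(\ol Y)$. This morphism is isomorphic to a projection. Hence \eqref{tor} holds, and $\nu$ takes the reduction of our algebra to the nonzero algebra of functions on $GL(\ol Y)$.

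In particular, the idempotent $1-fg$ vanishes modulo $\m$, hence vanishes. So our algebra is $A(Z,Y)$.
\end{proof}

\subsection{Existence of fiber functors}\label{exist}
The following theorem completes the proof of Theorem \ref{main}.

\begin{theorem}\label{fiber}
Let $\Lambda$ be any noetherian local ring with residue field $k$. If $\cC$ has a tensor functor to $\cV$, then every lift $\cA$ of $\cC$ over $\Lambda$ has a fiber functor over a faithfully flat commutative mixed superalgebra. It can be chosen to be exact and faithful on all objects killed by a power of $\m$.
\end{theorem}

\begin{proof}
For dualizable $X\in\cA$ we have $\nu(\ol{X\otimes S})\cong\ol S^{\oplus r}$, where $r=\dim_k\omega\ol X$. Let $A$ be the tensor product of all the algebras $A(X\otimes S,S^{\oplus r})$ and $A(\rho)$. By Lemmas \ref{split} and \ref{flat}(ii), $A/\m^jA$ is flat over $\Lambda/\m^j$ for all $j$, and $\ol A\ne0$.

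Let $\Gamma:=\Hom_\cA(\one,-):\cA'\to\Mix_\Lambda$. It is right adjoint to the symmetric monoidal functor $\Mix_\Lambda\to\cA'$, so $B:=\Gamma(A)$ is a commutative mixed superalgebra. We claim that $A\otimes_B-$ and $\Gamma$ are inverse equivalences between $B$-modules and $A$-modules.

First, $\Gamma$ is exact on $A$-modules. Indeed, let $N\to N'$ be an epimorphism of $A$-modules, and let $s:\one\to N'$ be a morphism in $\cA$. As $\one$ is compact, there are a dualizable $X\in\cA$, an epimorphism $\rho:X\to\one$ and a lift $X\to N$ of $s\rho$. Evaluating the map $X^*\otimes S\to A(\rho)\to A$ at $1\in S$, we get a morphism $X^*\to A$ in $\cA$ whose composition with $\rho^*$ is the unit of $A$. Then
$$
\one\to X^*\otimes X\to A\otimes N\to N
$$
is a lift of $s$. Since $\Gamma$ also preserves direct sums, it commutes with all colimits of $A$-modules.

Next, we have $A\otimes X\otimes S\cong(A\otimes S)^{\oplus r}$, so $A\otimes S$ is a generator of the category of $A$-modules. Likewise $B\otimes S$ is a generator of the category of $B$-modules. The unit and counit of the adjunction are isomorphisms on these generators, because $\Gamma(A\otimes S)=B\otimes S$. This proves the claim.

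Thus $X\mapsto\Gamma(A\otimes X)$ is a symmetric monoidal functor from $\cA$ to $B$-modules which commutes with colimits. It is exact and faithful on objects killed by $\m^j$, by Lemma \ref{flat}(ii) and because $\ol A\ne0$. Applying it to the objects $N\otimes_\Lambda\one$, we see that $B/\m^jB$ is nonzero and flat over $\Lambda/\m^j$. Since $\Lambda$ is noetherian, the completion $\widehat B:=\varprojlim B/\m^jB$ is flat over $\Lambda$, and $\widehat B/\m^j\widehat B=B/\m^jB$ (\cite{St}, Tags 0912 and 05GG). So $X\mapsto\widehat B\otimes_B\Gamma(A\otimes X)$ is the required fiber functor.
\end{proof}

\subsection{Fiber functors over ordinary rings}

\begin{corollary}\label{dvr}
Let $\Lambda$ be a discrete valuation ring of characteristic zero, and let $\cA$ be a symmetric tensor category over $\Lambda$ with reduction of Verlinde type. Then $\cA$ has a fiber functor to $\Mix_R$ for some valuation ring $R$ dominating $\Lambda$.
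\end{corollary}

\begin{proof}
Let $B$ be as in Theorem \ref{main}. It embeds in $B[1/p]$, which is a commutative superalgebra. Let $\mathfrak n$ be the intersection of $B$ with the ideal generated by the odd part of $B[1/p]$. This is a nil ideal containing $dB$. So $B':=B/\mathfrak n$ is a torsion-free commutative $\Lambda$-algebra with $d=0$ and $\m B'\ne B'$. Choose a prime $\mathfrak q\supset\m B'$ and a minimal prime $\mathfrak p\subset\mathfrak q$; then $p\notin\mathfrak p$. Now extend scalars to a valuation ring $R$ dominating $(B'/\mathfrak p)_{\mathfrak q}$.
\end{proof}

In particular, this functor turns every operadic Lie algebra in $\cA$ into an operadic mixed Lie superalgebra over $R$, defined by the identities of \cite{EH}, Subsection 3.3.

For odd $p$ and finite $\cA$ no extension of a complete base ring is needed. If $G$ is an affine supergroup scheme with an element $\varepsilon$ of order $\le2$ which acts on $G$ by the parity automorphism, we write $\Rep(G,\varepsilon)$ for the category of representations on which $\varepsilon$ acts by parity.

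\begin{corollary}\label{finite}
Let $p$ be odd, and let $\Lambda$ be complete (e.g., artinian) with $p\ne0$. Then every finite symmetric tensor category over $\Lambda$ is equivalent to $\Rep(G,\varepsilon)$ for a finite flat supergroup scheme $G$ over $\Lambda$.
\end{corollary}

\begin{proof}
Here $t\in\Lambda$ and $\Mix_\Lambda=\sVect_\Lambda$. Let $\cA$ be the category of modules over a finite free algebra $H$, and let $X:=H$. This object is a summand of a dualizable one, so it is dualizable. By Theorem \ref{main}(i), $\cC=\Rep(G_0,\varepsilon)$ for a finite supergroup scheme $G_0$ over $k$. Let $Y$ be a free $\Lambda$-supermodule lifting $\omega\ol X$.

The proof of Theorem \ref{fiber} now works with the single algebra $A:=A(X,Y)$. Indeed, $X$ generates $\cA$, and for an $A$-module $N$ the space $\Gamma(N)\otimes Y^*\cong\Hom_\cA(X,N)$ is exact in $N$. For this choice $\ol B$ is the algebra of functions on $GL(\ol Y)/G_0$, which is a smooth superscheme by \cite{MT}. Choose local coordinates at the base point and lift them to $B$. By flatness, the completion of $B/\m^jB$ at this point is the superalgebra of power series over $\Lambda/\m^j$ in these coordinates. Setting them to zero gives a homomorphism $B\to\Lambda$, and thus a fiber functor $F:\cA\to\sVect_\Lambda$ with $F(X)\cong Y$.

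We have $F=Y\otimes_H-$, where $Y$ is free over $\Lambda$ and $\ol Y$ is a projective generator for $\ol H$. So $Y$ is a projective generator for $H$. Hence $F$ is exact and faithful, and its coalgebra of matrix coefficients $Y\otimes_HY^*$ is free of finite rank over $\Lambda$. Tannakian reconstruction gives $\cA\cong\Rep(G,\varepsilon)$, where $G$ is the supergroup scheme of tensor automorphisms of $F$.
\end{proof}

\subsection{Examples}

\begin{eg}
Let $p\ge5$, and let $\cC$ be a symmetric fusion category which is not super-Tannakian, such as $\Ver_p$. By Theorem \ref{main}, $\cC$ has no lift over any $\Lambda$ with $p\ne0$, however ramified. Case (A) of the proof gives the same for every category with a surjective tensor functor to $\Ver_q^+$, $q\ge5$, in any characteristic. The symmetry of the lift is essential here, since all $\Ver_q$ lift to characteristic zero as braided categories \cite{BEO}.
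\end{eg}

\begin{eg}
For $p=2$ the category $\Ver_4^+$ is needed even over unramified rings. Consider $\mathbb Z/2$-graded $W(k)$-modules with an odd operator $D$ of square zero, with the Koszul braiding multiplied by $1+D\otimes D$. This is an integral form of the representation category of Sweedler's triangular Hopf algebra. Its reduction has a surjective tensor functor to $\Ver_4^+$, which forgets the grading. The reduction is not Tannakian, since in the symmetric square of the regular module $\langle x,Dx\rangle$ one has $(Dx)^2=0$.
\end{eg}

\begin{eg}
For $p=2$ and general $\Lambda$, the superalgebra in Theorem \ref{main} cannot be replaced by an ordinary ring. Let $\Lambda=W(k)[\eta]/(\eta^2,2\eta)$, and let $\cA$ be the category of $\mathbb Z/2$-graded $\Lambda$-modules in which the line of degree $1$ has braiding $1+\eta$. Suppose there is a fiber functor over $B$ with $dB=0$. Then $d$ acts on the image of this line by an element $a\in B$ with $a^2=ta$ and $1-a^2=1+\eta$. So $2a=ta^2=t\eta$ and $4a=0$. By flatness $a\in\eta B$, whence $\eta=a^2=0$ in $B$. This contradicts faithful flatness.
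\end{eg}

\end{document}
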